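\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hm}{\hat\mu}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dconc}{d_{\mathrm{conc}}}
\newcommand{\dKF}{d_{\mathrm{KF}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\tr}{tr}

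\begin{document}

\title[Time change and precompactness for negative dimensions]{Time change and precompactness under the curvature-dimension condition for negative dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a lower bound on the weighted Ricci curvature $\Ric_N$, $N<1$, is equivalent to a gradient estimate for a time change of the heat flow. In particular, $\Ric_N\ge0$ holds if and only if some time change contracts the Wasserstein distance $W_{2-N}$. As an application, for $N<0$, the compact weighted manifolds of all dimensions with $\Ric_N\ge0$ and bounded diameter are totally bounded in the observable distance. This fails for $0<N<1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g,\mu=e^{-f}\vol_g)$ be an $n$-dimensional weighted Riemannian manifold. For $N<1$, its weighted Ricci curvature is
\[
\Ric_N:=\Ric_\infty+\frac{df\otimes df}{n-N},\qquad \Ric_\infty:=\Ric_g+\Hess f .
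\]
The condition $\Ric_N\ge Kg$ is weaker than $\Ric_\infty\ge Kg$ and allows heavy tails, such as those of Cauchy distributions \cite{Milman}. For $N<0$, Ohta \cite{Ohta} showed that it is equivalent to a curvature-dimension condition $\CD(K,N)$ which makes sense on metric measure spaces. Throughout this paper, a \emph{weighted manifold} is smooth, compact and connected, its boundary is empty or convex, and $\mu(M)=1$.

We study two problems. The first concerns the heat flow. By von Renesse--Sturm \cite{vRS}, the bound $\Ric_\infty\ge Kg$ is equivalent both to a gradient estimate for the heat semigroup and to its contraction in Wasserstein distance. Finding gradient estimates related to $\Ric_N\ge Kg$ for $N<0$ is problem (b) in the introduction of \cite{Ohta}. The obstacle is the term $(Lu)^2/N$ in Bochner's inequality, where $L:=\Delta-\langle\nabla f,\nabla\cdot\rangle$. For negative $N$ this term has the wrong sign.

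The second problem concerns limits of manifolds whose dimensions diverge. The natural topology here is the concentration topology, given by Gromov's observable distance $\dconc$ \cite{Gromov,Shioya}. Following the work of Funano--Shioya \cite{FS} on $N=\infty$, Oshima proved the following.

\begin{thm}[\cite{Oshima}]\label{Oshima}
Let $N<0$, and let $\CD(K,N)$ spaces $X_j$ concentrate to an mm-space $Y$. If $K<0$, assume $\limsup_j\diam X_j<\pi/\sqrt{-K}$. Then $Y$ is a $\CD(K,N)$ space.
\end{thm}

This theorem does not say whether any limit exists. With an upper dimension bound, limits come from Gromov's precompactness theorem. Its proof rests on volume doubling, which is not available for $N<0$.

Our approach to both problems is to change the speed of the diffusion while keeping the metric. A \emph{clock} is a positive smooth function $h$ on $M$. Given a clock, we let $P_t$ be the Neumann semigroup and $X_t$ the reflecting diffusion generated by
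\[
L_h:=h^2L .
\]

\begin{mthm}\label{main1}
Let $M$ be a weighted manifold, $K\in\R$ and $N<1$. Put $p:=2-N$ and $q:=p/(p-1)$. The following are equivalent.
\begin{enumerate}
\item $\Ric_N\ge Kg$.
\item There is a clock $h$ such that
\[
|\nabla P_tu|^q(x)\le \E_x\Bigl[e^{-qK\int_0^th(X_s)^2ds}\,|\nabla u|^q(X_t)\Bigr]
\]
for all $x\in M$, $t\ge0$ and $u\in C^\infty(M)$ with $\partial_\nu u=0$ on $\partial M$.
\end{enumerate}
If $K=0$, they are also equivalent to the following.
\begin{enumerate}
\item[(3)] There is a clock $h$ such that $W_p(\sigma P_t,\sigma'P_t)\le W_p(\sigma,\sigma')$ for all probability measures $\sigma,\sigma'$ on $M$ and all $t\ge0$.
\end{enumerate}
Under \textup{(1)}, one can take $h$ to be any positive multiple of $e^{f/(n-N)}$.
\end{mthm}

Gradients and Wasserstein distances are taken with respect to $g$. The theorem thus identifies the dimension parameter with a transport exponent: $N=0$ corresponds to $W_2$, and $N\to-\infty$ corresponds to $W_\infty$. The clock is necessary, since $h\equiv1$ satisfies (2) only if $\Ric_\infty\ge Kg$.

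Let $\M(N,D)$ be the class of weighted manifolds, of any dimension, with $\Ric_N\ge0$ and $\diam M\le D$.

\begin{mthm}\label{main2}
For every $N<0$ and $D>0$, the class $\M(N,D)$ is totally bounded with respect to $\dconc$. Hence every sequence in it has a subsequence that converges in the $\dconc$-completion of the space of mm-spaces.
\end{mthm}

Gigli--Suzuki--Vincini \cite{GSV} realize the points of this completion as extended metric measure spaces. When the limit is an mm-space, it satisfies $\CD(0,N)$ by Theorem \ref{Oshima}. The next theorem shows that both the sign of $N$ and the passage to the completion matter. It also shows that Main Theorem \ref{main2} does not come from a uniform divergence of the eigenvalues of $-L$.

\begin{mthm}\label{main3}
Let $D>0$.
\begin{enumerate}
\item If $0<N<1$, then $\M(N,D)$ is not totally bounded with respect to $\dconc$.
\item If $N<0$, then $\sup_k\inf\{\lambda_k(M)\mid M\in\M(N,D)\}<\infty$.
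\item If $N<0$, then $\M(N,D)$ contains a $\dconc$-Cauchy sequence which does not concentrate to any mm-space.
\end{enumerate}
\end{mthm}

\begin{rem}
Main Theorem \ref{main2} is proved for smooth spaces and nonnegative curvature bounds. We do not settle $K<0$, the borderline value $N=0$, or nonsmooth spaces.
\end{rem}

Several ingredients have precedents. Han--Sturm \cite{HS} computed curvature bounds under time change, with respect to the changed metric. Wang \cite{Wang} gave sufficient conditions for Wasserstein contraction of diffusions with nonconstant coefficients. For Cauchy distributions our clock satisfies $h^2=1+|x|^2$, the weight used by Bobkov--Ledoux \cite{BL}. Our two-point argument follows the method of Andrews--Clutterbuck \cite{AC}. Couplings with unequal speeds appear in \cite{Kuwada2}, and variation fields weighted by the density appear in \cite{WY}. The moment bounds for the clock have Euclidean relatives in \cite{Nguyen,FLM}. Finally, the idea of combining a local Poincar\'e inequality with entropy dissipation comes from Salez's work on cutoff \cite{Salez}. In our setting only a weak, averaged substitute for that inequality is available.

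The paper is organized as follows. Section 2 contains preliminaries. Section 3 gives two differential inequalities for time changes, and Section 4 proves Main Theorem \ref{main1}. Section 5 gives dimension-free estimates of the clock and the heat kernel. Sections 6 and 7 prove Main Theorems \ref{main2} and \ref{main3}.

\section*{Notations}
\begin{itemize}
\item $d$ is the Riemannian distance, and $\nu$ is the outward unit normal of $\partial M$.
\item $\Lip_1(X)$ is the set of $1$-Lipschitz functions on $X$.
\item $0=\lambda_0(M)<\lambda_1(M)\le\cdots$ are the Neumann eigenvalues of $-L$.
\item $\PP_x$ and $\E_x$ refer to the diffusion started at $x$.
\item $\Ss^m$ is the unit sphere with its uniform probability measure.
\end{itemize}

\section{Preliminaries}

An \emph{mm-space} is a complete separable metric space with a Borel probability measure. The Ky Fan distance $\dKF(u,v)$ is the infimum of those $\ep>0$ for which $\{|u-v|>\ep\}$ has measure at most $\ep$. A \emph{parameter} of $X$ is a measure-preserving Borel map $[0,1)\to X$.

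\begin{dfn}[Observable distance]
The distance $\dconc(X,Y)$ is the infimum, over parameters $\phi$ of $X$ and $\psi$ of $Y$, of the $\dKF$-Hausdorff distance between $\phi^*\Lip_1(X)$ and $\psi^*\Lip_1(Y)$.
\end{dfn}

We use two standard facts.

\begin{prop}[{\cite[Propositions 4.12 and 5.5, Corollary 5.35]{Shioya}}]\label{facts}\
\begin{enumerate}
\item If probability measures $\sigma_j$ on a complete separable metric space $Z$ converge weakly to $\sigma$, then $\dconc((Z,\sigma_j),(Z,\sigma))\to0$.
\item If $\dconc(X_j,Y)\to0$, then there are Borel maps $p_j:X_j\to Y$ such that $(p_j)_*\mu_{X_j}\to\mu_Y$ weakly and the $\dKF$-Hausdorff distance between $\Lip_1(X_j)$ and $p_j^*\Lip_1(Y)$ tends to $0$.
\end{enumerate}
\end{prop}

The following is a version of Gromov's criterion (cf.\ \cite[Chapter 7]{Shioya}).

\begin{lem}\label{criterion}
A family of compact mm-spaces of diameter at most $D$ is totally bounded for $\dconc$ if and only if the following holds. For each $\ep>0$ there is $J$ such that, for every $X$ in the family, $\Lip_1(X)$ modulo constants has an $\ep$-dense subset for $\dKF$ with at most $J$ elements.
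\end{lem}

\begin{proof}
The condition is necessary by the Arzel\`a--Ascoli theorem, applied to the members of a finite $\dconc$-net of the family.

Conversely, represent an $\ep$-dense subset by functions $u_1,\dots,u_J$ with values in $[0,D]$. Put $F:=(u_1,\dots,u_J)$ and $Y:=([0,D]^J,\|\cdot\|_\infty,F_*\mu_X)$. Then $F^*\Lip_1(Y)$ is an $\ep$-dense subset of $\Lip_1(X)$. Using parameters $\phi$ and $F\circ\phi$, we get $\dconc(X,Y)\le\ep$. These spaces $Y$ lie in a compact set by Proposition \ref{facts} (1).
\end{proof}

Convexity of $\partial M$ means that its second fundamental form is nonnegative. We use two standard consequences. First, any two points are joined by a minimal geodesic, which lies in the interior if its endpoints do. Second, $\partial_\nu u=0$ implies $\partial_\nu|\nabla u|^2\le0$.

For a clock $h$, put $\hm:=h^{-2}\mu$. The operator $L_h$ is symmetric in $L^2(\hm)$, and
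\[
\int vL_hu\,d\hm=-\int\langle\nabla u,\nabla v\rangle\,d\mu\qquad\text{if }\partial_\nu u=0 .
\]
We write $k_t(x,y)$ for the smooth symmetric kernel of $P_t$ with respect to $\hm$.

\begin{dfn}[Canonical clock]
For $N<1$, the \emph{canonical clock} is the positive multiple of $e^{f/(n-N)}$ for which $\hm(M)=1$.
\end{dfn}

Completing the square gives, for every tangent vector $v$ and $c\in\R$,
\begin{equation}\label{square}
\begin{split}
&\Ric_\infty(v,v)+2c\,df(v)-(n-N)c^2\\
&\qquad=\Ric_N(v,v)-(n-N)\Bigl(c-\frac{df(v)}{n-N}\Bigr)^2 .
\end{split}
\end{equation}
For the canonical clock and $c=d(\log h)(v)$, the last term vanishes.

\section{Differential inequalities for time changes}

For $q>1$, at points where $\nabla u\ne0$, define
\[
B_q(u):=\frac{L_h|\nabla u|^q}{q|\nabla u|^{q-2}}-\langle\nabla u,\nabla L_hu\rangle .
\]

\begin{lem}\label{bochner}
Let $h$ be any clock, and put $c:=\langle\nabla\log h,\nabla u\rangle$. Then
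\[
h^{-2}B_q(u)\ge\Ric_\infty(\nabla u,\nabla u)+2c\,df(\nabla u)-\Bigl(n-1+\frac1{q-1}\Bigr)c^2 .
\]
For any prescribed nonzero gradient at a point, equality holds there for a suitable choice of $\Hess u$.
\end{lem}

\begin{proof}
Put $H:=\Hess u$, and choose an orthonormal basis with $e_1=\nabla u/|\nabla u|$. We have
\[
\langle\nabla u,\nabla L_hu\rangle=h^2\bigl(\langle\nabla u,\nabla Lu\rangle+2cLu\bigr),\qquad Lu=\tr H-df(\nabla u).
\]
Bochner's formula therefore gives
\[
h^{-2}B_q(u)=|H|^2+(q-2)|He_1|^2-2c\tr H+\Ric_\infty(\nabla u,\nabla u)+2c\,df(\nabla u).
\]
The terms containing $H$ add up to
\[
(q-1)H_{11}^2-2cH_{11}+q\sum_{j>1}H_{1j}^2+\sum_{i,j>1}H_{ij}^2-2c\sum_{j>1}H_{jj}.
\]
The minimum of this expression over symmetric matrices is $-c^2/(q-1)-(n-1)c^2$.
\end{proof}

Suppose that $\Ric_N\ge0$ and that $h$ is canonical. Lemma \ref{bochner} with $q=2$ and \eqref{square} give
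\begin{equation}\label{gain}
\frac12L_h|\nabla u|^2-\langle\nabla u,\nabla L_hu\rangle\ge(-N)\langle\nabla h,\nabla u\rangle^2 .
\end{equation}
This also holds where $\nabla u=0$. For $N<0$ the right-hand side is nonnegative, and we shall use this gain twice in Section 5.

In the rest of this section, $N<1$, $\Ric_N\ge0$, and $h$ is a positive multiple of the canonical clock.

\begin{lem}\label{twopoint}
Let $x\ne y$ be interior points and $\rho:=d(x,y)$. Let $a,b,\psi$ be smooth near $x,y,\rho$ respectively, with $\psi'(\rho)>0$. Suppose that $a(x')-b(y')-\psi(d(x',y'))$ has a local maximum at $(x,y)$. Then, for either choice of sign,
\begin{equation}\label{tp}
\begin{split}
L_ha(x)-L_hb(y)\le{}&\psi''(\rho)\bigl(h(x)\pm h(y)\bigr)^2\\
&-(1-N)\frac{\psi'(\rho)}{\rho}\bigl(h(x)-h(y)\bigr)^2 .
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Let $\gamma:[0,\rho]\to M$ be a unit speed minimal geodesic from $x$ to $y$. Let $e_1=\dot\gamma,e_2,\dots,e_n$ be a parallel orthonormal frame along it. Primes on $h$ and $f$ denote derivatives along $\gamma$.

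The length of a varied curve bounds the distance between its endpoints from above. So the maximum persists when $d$ is replaced by the length in any variation of $\gamma$. The first variation gives
\[
\nabla a(x)=-\psi'(\rho)e_1,\qquad\nabla b(y)=-\psi'(\rho)e_1 .
\]
For $i\ge2$, use the variation $\exp_{\gamma(s)}(\tau h(\gamma(s))e_i(s))$. For $i=1$, slide the endpoints along $\gamma$ by $\tau h(x)$ and $\mp\tau h(y)$. Adding the second variations gives
\[
\begin{split}
h(x)^2\Delta a(x)-h(y)^2\Delta b(y)\le{}&\psi''(\rho)\bigl(h(x)\pm h(y)\bigr)^2\\
&+\psi'(\rho)\int_0^\rho\bigl((n-1)h'^2-h^2\Ric_g(\dot\gamma,\dot\gamma)\bigr)ds .
\end{split}
\]
The drift terms in $L_ha(x)-L_hb(y)$ add up to $-\psi'(\rho)\int_0^\rho(h^2f')'ds$. Since $f'=(n-N)h'/h$, we have
\[
(n-1)h'^2-h^2\Ric_g(\dot\gamma,\dot\gamma)-(h^2f')'=-(1-N)h'^2-h^2\Ric_N(\dot\gamma,\dot\gamma).
\]
It remains to use $\Ric_N\ge0$ and $\int_0^\rho h'^2ds\ge(h(x)-h(y))^2/\rho$.
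\end{proof}

\begin{lem}\label{comparison}
Let $\psi$ be continuous on $[0,\infty)$ and smooth on $(0,\infty)$, with $\psi(0)=0$ and $\psi'>0$ on $(0,\diam M]$. Let $\kappa\ge0$. Suppose that, for one choice of sign, the right-hand side of \eqref{tp} is at most $-\kappa h(y)^2$ for all $x\ne y$.

Let $a\le b$ be continuous on $M\times[0,\infty)$. For $t>0$, suppose that they are smooth, satisfy the Neumann condition, and obey
\[
\partial_ta=L_ha,\qquad\partial_tb\ge L_hb-\kappa h^2 .
\]
If $a(x,t)-b(y,t)\le\psi(d(x,y))$ holds for all $x,y$ at $t=0$, then it holds for all $t\ge0$.
\end{lem}

\begin{proof}
Choose a smooth function $\chi\ge0$ with $\partial_\nu\chi=1$ on $\partial M$, and a constant $C>2\max|L_h\chi|$. Suppose that, for some $\ep,t_0>0$, the function
\[
a(x,t)-b(y,t)-\psi(d(x,y))-\ep\bigl(\chi(x)+\chi(y)+Ct\bigr)
\]
has a positive maximum on $M\times M\times[0,t_0]$. At a maximum point we have $t>0$ and $x\ne y$.

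Neither $x$ nor $y$ lies on $\partial M$. Indeed, moving such a point along $-\nu$ decreases $\chi$ at unit rate and leaves $a$ or $b$ unchanged to first order. By convexity and the first variation formula, it does not increase $d(x,y)$ to first order. This would contradict maximality.

Apply Lemma \ref{twopoint} to $a-\ep\chi$ and $b+\ep\chi$. At the maximum point,
\[
\ep C\le\partial_ta(x,t)-\partial_tb(y,t)\le L_ha(x,t)-L_hb(y,t)+\kappa h(y)^2\le2\ep\max|L_h\chi|.
\]
This is a contradiction. Letting $\ep\to0$ proves the lemma.
\end{proof}

\section{Proof of Main Theorem \ref{main1}}

\begin{proof}[Proof of Main Theorem \ref{main1}]
The choice of $q$ means that $n-1+1/(q-1)=n-N$. Hence the right-hand side in Lemma \ref{bochner} is the left-hand side of \eqref{square} with $v=\nabla u$.

(1) $\Rightarrow$ (2). Let $h$ be a positive multiple of the canonical clock, and put $G:=|\nabla P_tu|$. Since $\partial_\nu u=0$, the function $G$ is continuous up to $t=0$. Where $G>0$ and $t>0$, Lemma \ref{bochner} gives
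\[
(L_h-\partial_t)G^q=qG^{q-2}B_q(P_tu)\ge qKh^2G^q ,
\]
and $\partial_\nu G^q\le0$ on $\partial M$. By the Feynman--Kac formula, the right-hand side $w$ of (2) is the Neumann solution of $(L_h-\partial_t)w=qKh^2w$ with initial value $|\nabla u|^q$. As $w\ge0$, the function $G^q$ is smooth wherever it exceeds $w$. The maximum principle gives $G^q\le w$.

(2) $\Rightarrow$ (1). Let $v$ be a unit vector at an interior point $x$. Choose $u$, compactly supported in the interior, with $\nabla u(x)=v$ and with equality at $x$ in Lemma \ref{bochner}. Differentiating (2) at $t=0$ gives $B_q(u)(x)\ge Kh(x)^2$. By \eqref{square}, $\Ric_N(v,v)\ge K$.

Now let $K=0$.

(1) $\Rightarrow$ (3). Take $h$ as in the first implication and $\psi(\rho):=\rho^p$. Since $p-1=1-N$, the right-hand side of \eqref{tp} vanishes for the minus sign. Let $a_0,b_0$ be continuous with $a_0(x)-b_0(y)\le d(x,y)^p$. Lemma \ref{comparison} with $\kappa=0$ shows that $P_ta_0(x)-P_tb_0(y)\le d(x,y)^p$. Thus
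\[
\int a_0\,d(\sigma P_t)-\int b_0\,d(\sigma'P_t)\le W_p(\sigma,\sigma')^p ,
\]
and Kantorovich duality gives (3).

(3) $\Rightarrow$ (2). This is the easy half of Kuwada's duality \cite{Kuwada1}. Let $\pi$ be a $W_p$-optimal coupling of $\delta_xP_t$ and $\delta_yP_t$, so that $\|d\|_{L^p(\pi)}\le d(x,y)$. Integrate
\[
|u(x')-u(y')|\le\bigl(|\nabla u|(x')+C_u\,d(x',y')\bigr)d(x',y')
\]
against $\pi$. H\"older's inequality yields
\[
|P_tu(x)-P_tu(y)|\le\Bigl((P_t|\nabla u|^q(x))^{1/q}+C_u\|d\|_{L^q(\pi)}\Bigr)d(x,y).
\]
Since $d$ is bounded, $\|d\|_{L^q(\pi)}\to0$ as $y\to x$. This proves (2).
\end{proof}

\section{Estimates of the clock and the heat kernel}

In this section $N<0$, $M\in\M(N,1)$, and $h$ is the canonical clock. The letter $C$ denotes constants depending only on $N$. Put
\[
Z_s:=\int h^s\,d\hm,\qquad\alpha:=\min\bigl\{2,\sqrt{1-N/2}\bigr\}\in(1,2].
\]
Note that $Z_0=Z_2=1$ and that $\log Z_s$ is convex in $s$.

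\begin{lem}\label{moments}
We have $Z_{2\alpha}\le4$ and $Z_{-2\alpha}\le C$.
\end{lem}

\begin{proof}
Let $s\ne\pm1$. Solve the Neumann problem $L_hu=(h^{s+1}-Z_{s+1})/(s+1)$. Put $\xi:=\langle\nabla h,\nabla u\rangle$ and $I:=-\int h^s\xi\,d\hm$. Integration by parts gives
\[
I=-\int\Bigl\langle\nabla\frac{h^{s-1}}{s-1},\nabla u\Bigr\rangle d\mu=\frac{Z_{2s}-Z_{s-1}Z_{s+1}}{s^2-1}.
\]
Integrating \eqref{gain} against $\hm$ and using $\partial_\nu|\nabla u|^2\le0$, we get $I\ge(-N)\int\xi^2d\hm$. Hence $I\ge0$ and $I^2\le Z_{2s}\int\xi^2d\hm\le Z_{2s}I/(-N)$. Therefore
\[
\frac{Z_{2s}-Z_{s-1}Z_{s+1}}{s^2-1}\le\frac{Z_{2s}}{-N}.
\]
Since $\alpha^2-1\le-N/2$, the choices $s=\alpha,\,0,\,-\alpha$ give
\[
Z_{2\alpha}\le2Z_{\alpha-1}Z_{\alpha+1},\qquad Z_1Z_{-1}\le1-\frac1N,\qquad Z_{-2\alpha}\le2Z_{1-\alpha}Z_{-1-\alpha}.
\]

By log-convexity, $Z_{\alpha-1}\le1$ and $Z_{\alpha+1}\le Z_{2\alpha}^{1/2}$. So the first inequality gives $Z_{2\alpha}\le4$. Interpolating $Z_2=1$ between $Z_1$ and $Z_{2\alpha}$ gives $Z_1\ge1/C$. The second inequality then gives $Z_{-1}\le C$. Finally,
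\[
Z_{1-\alpha}\le Z_{-1}^{\alpha-1},\qquad Z_{-1-\alpha}\le Z_{-2\alpha}^{(1+\alpha)/(2\alpha)} .
\]
Since $(1+\alpha)/(2\alpha)<1$, the third inequality gives $Z_{-2\alpha}\le C$.
\end{proof}

By Lemma \ref{moments}, we can fix $T=T(N)$ with $T\ge32Z_{-2}$ for all $M\in\M(N,1)$. The next lemma is the only place in this section where the diameter bound is used.

\begin{lem}\label{mixing}
For every $x\in M$, we have $\PP_x\bigl(k_T(x,X_T)\le4\bigr)\ge1/4$.
\end{lem}

\begin{proof}
Let $u:M\to[0,1]$ be continuous, and put
\[
w(y,t):=\E_y\exp\Bigl(-\frac18\int_0^th(X_s)^2ds\Bigr).
\]
Then $0<w\le1$, $w(\cdot,0)=1$ and $\partial_tw=L_hw-h^2w/8$. Apply Lemma \ref{comparison}, with the plus sign, to
\[
a=P_tu,\qquad b=P_tu+w,\qquad\psi(\rho)=\frac\rho4-\frac{\rho^2}{16},\qquad\kappa=\frac18 .
\]
This gives $P_Tu(x)\le P_Tu(y)+w(y,T)+1/4$ for all $x,y$. Jensen's inequality in the time variable and the invariance of $\hm$ give
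\[
\int w(y,T)\,d\hm(y)\le\int e^{-Th^2/8}d\hm\le\frac{8Z_{-2}}T\le\frac14 .
\]
Hence $P_Tu(x)\le\int u\,d\hm+1/2$. By approximation, this holds for every Borel function $u:M\to[0,1]$. Apply it to the indicator of $\{k_T(x,\cdot)>4\}$, a set of $\hm$-measure at most $1/4$.
\end{proof}

Lemma \ref{mixing} controls only a quarter of the mass of the heat kernel. We now improve this to almost all of the mass. The idea is that the event that $k_t(x,X_t)$ is very large obeys an approximate zero-one law.

\begin{prop}\label{ui}
For every $\eta>0$ there is $\Lambda=\Lambda(N,\eta)$ with the following property. For every $M\in\M(N,1)$ there is $t\in[T,T+1]$ such that
\[
\iint_{\{k_t>\Lambda\}}k_t\,d\hm\,d\hm\le\eta .
\]
\end{prop}

\begin{proof}
Let $\ep\in(0,1)$ and $\lambda>2$, to be chosen at the end. We use three smooth functions.
\begin{itemize}
\item $\zeta(r):=r/(r+\ep)$ for $r>0$. It satisfies
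\[
\zeta(r)\le r/\ep,\qquad1-\zeta(r)\le\ep/r,\qquad\zeta'(r)^2\le\ep^{2\alpha-2}r^{-2\alpha}.
\]
\item $\Theta$ is nondecreasing, equals $0$ on $[0,\lambda]$ and $1$ on $[\lambda^2,\infty)$, and satisfies $r\Theta'(r)\le2/\log\lambda$.
\item $\beta$ is supported in $(T,T+1)$, with $0\le\beta\le2$ and $\int\beta=1$.
\end{itemize}
For a starting point $x$, define
\[
v_t:=\Theta(k_t(x,\cdot)),\qquad S_t:=\beta(t)\zeta(h)v_t,\qquad A:=\int_0^{T+1}S_t(X_t)\,dt\in[0,1].
\]
We write $\E$ for $\int\E_x[\,\cdot\,]\,d\hm(x)$ and $\PP$ for the corresponding probability. Under $\PP$, each $X_t$ has law $\hm$. We shall show that $\E A$ is small.

\emph{Step 1: dissipation.} Put $\Phi(r):=\int_0^r\Theta$, so that $0\le\Phi(r)\le r$. Writing $k=k_t(x,\cdot)$, we have
\[
\frac d{dt}\int\Phi(k)\,d\hm=-\int\Theta'(k)|\nabla k|^2d\mu,\qquad0\le\int\Phi(k)\,d\hm\le1 .
\]
Consequently,
\begin{equation}\label{dissipation}
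\begin{split}
\E_x\int_T^{T+1}(h^2|\nabla v_t|^2)(X_t)\,dt
&=\int_T^{T+1}\!\!\int k\,\Theta'(k)^2|\nabla k|^2d\mu\,dt\\
&\le\frac2{\log\lambda}.
\end{split}
\end{equation}

\emph{Step 2: a gradient bound.} For $0\le s\le T+1$, put
\[
U_s:=\int_s^{T+1}P_{t-s}S_t\,dt,\qquad G_s:=|\nabla U_s|^2,\qquad\xi:=\langle\nabla h,\nabla U\rangle .
\]
Since $S$ vanishes near time $T+1$, the function $U$ is a smooth Neumann solution of $(\partial_s+L_h)U=-S$. By \eqref{gain} and $0\le v\le1$,
\begin{align*}
\frac12(\partial_s+L_h)G
&\ge(-N)\xi^2-\beta\zeta'(h)v\,\xi-\beta\zeta(h)\langle\nabla U,\nabla v\rangle\\
&\ge-\frac{\beta^2\zeta'(h)^2}{4(-N)}-\frac G2-\frac{\beta^2\zeta(h)^2|\nabla v|^2}2 .
\end{align*}
Here the gain in \eqref{gain} has absorbed the derivative of the clock. Thus $(\partial_s+L_h)G\ge-G-R$, where
\[
R_t:=\beta(t)^2\Bigl(\frac{\zeta'(h)^2}{2(-N)}+\frac{h^2|\nabla v_t|^2}{\ep^2}\Bigr).
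\]
Since $G_{T+1}=0$ and $\partial_\nu G\le0$, the maximum principle gives
\[
G_s\le e^{T+1}\int_s^{T+1}P_{t-s}R_t\,dt .
\]
It follows that $G_s(X_s)\le Y_s$, where
\[
Y_s:=e^{T+1}\,\E_x\Bigl[\int_0^{T+1}R_t(X_t)\,dt\Bigm|\mathcal F_s\Bigr]
\]
and $\mathcal F_s$ is the filtration of the diffusion. This is a continuous nonnegative martingale. By Lemma \ref{moments} and \eqref{dissipation},
\[
\E Y_0\le\delta:=C\Bigl(\ep^{2\alpha-2}+\frac1{\ep^2\log\lambda}\Bigr).
\]

\emph{Step 3: $A$ is nearly determined by the starting point.} By It\^o's formula,
\[
Q_s:=U_s(X_s)+\int_0^sS_t(X_t)\,dt
\]
is a martingale. It satisfies $Q_0=\E_xA$, $Q_{T+1}=A$ and $d\langle Q\rangle_s=2(h^2G_s)(X_s)\,ds$. Let $\tau$ be the first time at which $Y_s\ge\sqrt\delta$, with $\tau:=T+1$ if there is no such time. Doob's inequality gives $\PP(\tau<T+1)\le\sqrt\delta$. Since $\E\,h(X_s)^2=Z_2=1$,
\[
\E(Q_\tau-Q_0)^2\le2(T+1)\sqrt\delta .
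\]
As $|A-Q_0|\le1$, we conclude that
\begin{equation}\label{zeroone}
\E(A-Q_0)^2\le(2T+3)\sqrt\delta .
\end{equation}

\emph{Step 4: $A$ is small.} Let $\Omega:=\{k_T(x,X_T)\le4\}$. For $t\ge T$, the Markov property gives
\[
\E_x[\mathbf 1_\Omega\,v_t(X_t)]\le4\int P_{t-T}v_t\,d\hm\le4\hm\bigl(k_t(x,\cdot)>\lambda\bigr)\le\frac4\lambda .
\]
Together with Lemma \ref{mixing}, this yields
\[
\frac14\E_xA\le\E_x[\mathbf 1_\Omega\,Q_0]\le\frac4\lambda+\E_x|A-Q_0| .
\]
By \eqref{zeroone}, $\E A\le16/\lambda+C\delta^{1/4}$. Finally,
\[
\int\beta(t)\iint_{\{k_t>\lambda^2\}}k_t\,d\hm\,d\hm\,dt
\le\E A+\int(1-\zeta(h))\,d\hm
\le\frac{16}\lambda+C\delta^{1/4}+\ep Z_{-1}.
\]
Choose first $\ep$ small and then $\lambda$ large, depending only on $N$ and $\eta$, so that the right-hand side is at most $\eta$. Since $\int\beta=1$, the assertion holds with $\Lambda:=\lambda^2$.
\end{proof}

\section{Proof of Main Theorem \ref{main2}}

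\begin{proof}[Proof of Main Theorem \ref{main2}]
We verify the condition of Lemma \ref{criterion}. By scaling, we may assume $D=1$. Let $M\in\M(N,1)$ with its canonical clock. Norms and inner products below are those of $L^2(\hm)$. Modulo constants, every $1$-Lipschitz function has values in $[0,1]$.

Fix $\theta\in(0,1)$. Let $u_1,\dots,u_J:M\to[0,1]$ be $1$-Lipschitz functions with $\|u_i-u_j\|\ge\theta$ for $i\ne j$. We claim that $J$ is bounded in terms of $N$ and $\theta$. Put
\[
\eta:=\frac{\theta^2}2\,e^{-4(T+1)/\theta^2},
\]
and take $\Lambda$ and $t$ from Proposition \ref{ui}.

Let $v:=u_i-u_j$ with $i\ne j$. Then $|v|\le1$ and $\int|\nabla v|^2d\mu\le4$. Jensen's inequality for the spectral measure of $v$ gives
\[
\langle v,P_tv\rangle\ge\|v\|^2\exp\Bigl(-\frac t{\|v\|^2}\int|\nabla v|^2d\mu\Bigr)\ge2\eta .
\]
Let $B$ be the symmetric operator with kernel $\min\{k_t,\Lambda\}$. Proposition \ref{ui} and $|v|\le1$ imply $\langle v,Bv\rangle\ge\eta$.

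The operator $B$ has norm at most $1$, and its squared Hilbert--Schmidt norm is at most $\Lambda\iint k_t\,d\hm\,d\hm=\Lambda$. Let $\Pi$ be its spectral projection onto the eigenvalues larger than $\eta/2$. Then $\Pi$ has rank at most $4\Lambda/\eta^2$, and
\[
\eta\le\langle v,Bv\rangle\le\|\Pi v\|^2+\frac\eta2 .
\]
So the vectors $\Pi u_i$ are $\sqrt{\eta/2}$-separated in the unit ball of a Euclidean space of dimension at most $4\Lambda/\eta^2$. This proves the claim.

A maximal $\theta$-separated family is $\theta$-dense in $L^2(\hm)$ among the $1$-Lipschitz functions with values in $[0,1]$. It remains to return from $\hm$ to $\mu$. If $|v|\le1$ and $\|v\|\le\theta$, then H\"older's inequality and Lemma \ref{moments} give
\[
\int|v|\,d\mu=\int|v|h^2d\hm\le Z_{2\alpha}^{1/\alpha}\Bigl(\int|v|^{\alpha/(\alpha-1)}d\hm\Bigr)^{(\alpha-1)/\alpha}\le4\theta^{2(\alpha-1)/\alpha}.
\]
Hence $\dKF(v,0)\le2\theta^{(\alpha-1)/\alpha}$ with respect to $\mu$. Since $\theta$ is arbitrary, Lemma \ref{criterion} applies.
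\end{proof}

\section{Proof of Main Theorem \ref{main3}}

Our examples are warped products over an interval. Let $M=[r_0,1]\times\prod_{j=1}^J\Ss^{n_j}$, with metric $dr^2+\sum_j\ph_j(r)^2g_{\Ss^{n_j}}$. Let $\mu$ be proportional to the product of $e^{-V(r)}dr$ and the uniform measures. Put $\ell_j:=\log\ph_j$. The boundary is convex if $\ph_j'(r_0)=0$ and $\ph_j'(1)\ge0$ for all $j$.

\begin{lem}\label{warped}
Let $N<1$. Suppose that, for some function $\omega(r)$,
\begin{align}
V''+2V'\omega-(1-N)\omega^2-\sum_jn_j(\ell_j'-\omega)^2&\ge0,\label{radial}\\
\frac{n_j-1}{\ph_j^2}-\ell_j''+V'\ell_j'&\ge0\qquad(1\le j\le J).\label{fibre}
\end{align}
Then $\Ric_N\ge0$.
\end{lem}

\begin{proof}
We have $n=1+\sum_jn_j$ and, up to a constant, $f=V+\sum_jn_j\ell_j$. The tensor $\Ric_N$ is diagonal for the product decomposition. By the warped product formulas, its value on a unit vector tangent to $\Ss^{n_j}$ is the left-hand side of \eqref{fibre}. Also,
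\[
\Ric_\infty(\partial_r,\partial_r)=V''-\sum_jn_j\ell_j'^2 .
\]
Hence the left-hand side of \eqref{square}, with $v=\partial_r$ and $c=\omega$, equals the left-hand side of \eqref{radial}.
\end{proof}

By scaling, it suffices to treat $D=2+\pi$.

\begin{proof}[Proof of Main Theorem \ref{main3} \textup{(1)} and \textup{(2)}]
For $N<1$ and $m\ge1$, let $M_m:=[0,1]\times\Ss^{m+1}$ with
\[
\ph(r):=\sqrt{1+mr^2},\qquad V:=(1-N)\log\ph .
\]
With $\omega=\ell'$, the left-hand side of \eqref{radial} is $(1-N)\ph''/\ph\ge0$. Inequality \eqref{fibre} follows from $\ell''\le m/\ph^2$ and $V'\ell'\ge0$. Paths through $\{r=0\}$ show that $\diam M_m\le2+\pi$. Hence $M_m\in\M(N,2+\pi)$. The law of $r$ has density proportional to $(r^2+1/m)^{(N-1)/2}$. Let $\xi_1,\dots,\xi_{m+2}$ be the coordinate functions of the sphere.

(1) Let $0<N<1$. As $m\to\infty$, the law of $r$ converges to $Nr^{N-1}dr$. Any fixed number of the variables $\sqrt m\,\xi_i$ converge in law to independent standard Gaussians, and they are independent of $r$. The functions
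\[
u_i:=\tfrac12\,r\tanh(\sqrt m\,\xi_i)
\]
are $1$-Lipschitz. For $i\ne j$, the difference $u_i-u_j$ converges in law to a nonconstant random variable whose law does not depend on $i,j$. So there is $c>0$ such that, for large $m$, arbitrarily many of the $u_i$ are $c$-separated modulo constants in $\dKF$. Lemma \ref{criterion} gives (1).

(2) Let $N<0$. Consider the $(m+2)$-dimensional span of the functions $(r-1/2)_+\,\xi_i$. On $[1/2,1]$ we have $(m+1)/\ph^2\le8$, and the ratio of any two values of the density of $r$ is bounded in terms of $N$. Hence the Rayleigh quotient on this span is bounded in terms of $N$. The min-max principle gives $\lambda_{m+1}(M_m)\le C(N)$ for all $m$.
\end{proof}

The last example builds infinite products of spheres, as in \cite[Example 7.36]{Shioya}, into spaces of bounded diameter.

\begin{proof}[Proof of Main Theorem \ref{main3} \textup{(3)}]
Fix a smooth function $\chi$ on $[0,\infty)$ which is constant on $[0,1]$, equals $s$ for $s\ge5/4$, and satisfies $0\le\chi'\le1$. Then $\chi(s)\ge s$ everywhere, and $1\le\chi\le5/4$ on $[0,5/4]$. Put
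\[
\ep_j:=2^{-j},\qquad\ph_j(r):=\ep_j\chi(r/\ep_j),\qquad e_j(r):=\bigl(1-r\ell_j'(r)\bigr)^2 .
\]
Then $\ph_j\ge r$ and $0\le e_j\le1$, and $e_j=0$ for $r\ge5\ep_j/4$. For integers $n_j\ge2$ to be chosen, define on $(0,1]$
\[
W(r):=\int_r^1\Bigl(1-N+\sum_{j\ge1}n_je_j(s)\Bigr)ds,\qquad V(r):=\int_r^1\frac{W(s)}{s^2}\,ds .
\]
The sum is locally finite. Let $M_J:=[\ep_J,1]\times\prod_{j\le J}\Ss^{n_j}$ with these data. Its boundary is convex, and paths through $\{r=\ep_J\}$ show that $\diam M_J\le2+\pi$.

Since $V''+2V'/r=-W'/r^2$, inequality \eqref{radial} holds with $\omega=1/r$. Inequality \eqref{fibre} reads
\[
n_j-1\ge\ph_j^2\ell_j''+\frac{W\ph_j\ph_j'}{r^2}.
\]
The right-hand side vanishes for $r\le\ep_j$. For $r\ge\ep_j$, we have
\[
\ph_j^2\ell_j''\le\max|\chi\chi''|,\qquad\frac{\ph_j\ph_j'}{r^2}\le\frac5{4\ep_j},\qquad W\le1-N+\sum_{i<j}n_i+\frac{n_j\ep_j}4 .
\]
So the right-hand side is at most $5n_j/16$ plus a constant that depends only on $N$, $j$ and $n_1,\dots,n_{j-1}$. Choosing the $n_j$ inductively large, we obtain $M_J\in\M(N,2+\pi)$ for all $J$. By Main Theorem \ref{main2}, a subsequence is $\dconc$-Cauchy.

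Suppose that this subsequence concentrates to an mm-space $Y$, and take $p_J:M_J\to Y$ from Proposition \ref{facts} (2). Since $V\ge0$, the set $\{r\ge3/4\}$ has measure at least $c:=\int_{3/4}^1e^{-V}dr>0$ in $M_J$ for $J\ge1$. Finitely many open balls of radius $1/100$ cover a subset of $Y$ of measure greater than $1-c/2$. Hence there is $c_1>0$ such that, for every large $J$, one of these balls $O$ satisfies
\[
\mu(E_J)\ge2c_1,\qquad E_J:=p_J^{-1}(O)\cap\{r\ge3/4\}.
\]

Choose $I$ with $2^{-I}<c_1$. Let $F:=\prod_{j\le I}\Ss^{n_j}$ with the product metric, and let $z_1,\dots,z_l$ be $(1/100)$-dense in $F$. For $J\ge I$, let $\xi:M_J\to F$ be the projection. Since $\ph_j\ge r$, the functions
\[
u_i:=\min\bigl\{(r-1/2)_+,\ \tfrac12d_F(\xi,z_i)\bigr\}\qquad(1\le i\le l)
\]
are $1$-Lipschitz on $M_J$. Their number does not depend on $J$. By Proposition \ref{facts} (2), for large $J$ there is $E_J'\subset E_J$ with $\mu(E_J')\ge c_1$ on which every $u_i$ has oscillation at most $1/10$.

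Some $u_i$ is at most $1/200$ at a point of $E_J'$. So $u_i<1/4$ on all of $E_J'$. Since $r\ge3/4$ there, we get $d_F(\xi,z_i)<1/2$ on $E_J'$. Each of the $I$ components of $\xi$ therefore lies in a fixed hemisphere. This gives $\mu(E_J')\le2^{-I}<c_1$, a contradiction.
\end{proof}

\end{document}
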